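# The First Scale of a Many Fermion System without an Ultraviolet Cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz bounded the first renormalization group map of a weakly coupled Fermi gas, allowing unbounded frequencies but imposing a cutoff on spatial momenta. We remove this cutoff in every dimension, for stable pair potentials that may have a Yukawa singularity. The smeared kernels of the map are Borel summable and are limits of the kernels of cutoff models. For $n\ge2$, the kernel with $2n$ legs is bounded by $\mathrm{const}^n|\lambda|^{n-1}$, where $\lambda$ is the coupling constant. Earlier constructions of this map without a cutoff were confined to dimensions one and two. From dimension three on, the perturbation series diverges in general.

**Table of Contents**

- §I Introduction
- §II Norms and Borel Sums
- §III A Bound in Fock Space
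- §IV The Short Range Covariance
- §V The First Scale
- §VI Cutoff Limits and Divergence
- Appendix A: Standard Expansion Formulae
- References
- Notation

## I. Introduction

Fix integers $d\ge1$ and $r,r_0\ge0$, and an exponent $\max\{1,d/2\}<q\le\infty$. We study spin $\frac12$ fermions in $\mathbb R^d$ at temperature zero. A model consists of

- a real dispersion relation $e(\mathbf k)$ of class $C^{r+d+1}$, with $e(\mathbf k)-\mathbf k^2$ constant for large $|\mathbf k|$,
- a real, even pair potential $v$ that is stable: for all $n$ and almost all $\mathbf x_1,\dots,\mathbf x_n$,

$$\sum_{1\le i<j\le n}v(\mathbf x_i-\mathbf x_j)\ge-n.\tag{I.1}$$

The potential is locally in $L^q$ and decays as specified in Definition II.1. The Yukawa potential in $d=3$ is an example. Any other stability constant can be absorbed in $\lambda$.

The Grassmann fields $\psi(\xi)$ are indexed by $\xi=(x,\sigma,a)\in\mathcal B=\mathbb R^{d+1}\times\{\uparrow,\downarrow\}\times\{0,1\}$, where $x=(x_0,\mathbf x)$. We write $\psi(x)$ and $\bar\psi(x)$ for $a=0$ and $a=1$, and suppress spin sums. The interaction is $\lambda\mathcal V$, with

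$$\mathcal V(\psi)=-\tfrac12\int dt\,d\mathbf x\,d\mathbf y\ v(\mathbf x-\mathbf y)\,(\bar\psi\psi)(t,\mathbf x)\,(\bar\psi\psi)(t,\mathbf y).$$

One letter denotes both a function $C(k)$ and its kernel $C(x)=\int\frac{dk}{(2\pi)^{d+1}}e^{-ik_0x_0+i\mathbf k\cdot\mathbf x}C(k)$. The field $C\psi$ is obtained by convolving the unbarred components with $C(x)$ and the barred ones with $C(-x)$. The Gaussian measure $\mu_C$ is diagonal in spin and has $\int\psi(x)\bar\psi(y)\,d\mu_C=C(x-y)$. Equal time values are limits $x_0\uparrow0$. Put $(\mu_C*F)(\psi)=\int F(\psi+\zeta)\,d\mu_C(\zeta)$. The two renormalization group maps of [FKT] are

$$\begin{aligned}\Omega_C(\mathcal W)&=\log\tfrac1Z\,\mu_C*e^{\mathcal W},\qquad Z=\int e^{\mathcal W}d\mu_C,\\ \tilde\Omega_C(\mathcal W)(\phi,\psi)&=\log\tfrac1Z\int e^{\bar\phi\zeta+\bar\zeta\phi+\mathcal W(\psi+\zeta)}d\mu_C(\zeta)=\bar\phi C\phi+\Omega_C(\mathcal W)(\psi+C\phi).\end{aligned}\tag{I.2}$$

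The last equality is [FKT, Lemma VII.3].

Let $\nu(k)=\nu_0(k_0^2+e(\mathbf k)^2)$, where $\nu_0\in C_0^\infty(\mathbb R)$ equals one near zero. The infrared cutoffs $\nu^{(>j_0)}$ of [FKT] have this form. The covariance of the first scale, with a compactly supported counterterm $\delta e$, is

$$C_0(k)=\frac{1-\nu(k)}{-ik_0+e(\mathbf k)-\delta e(\mathbf k)}.\tag{I.3}$$

Its sign is opposite to that in [FKT], which amounts to replacing $\bar\psi$ by $-\bar\psi$.

The main results of [FKT], Theorems VIII.6 and X.12, bound $\tilde\Omega_{C_0}$ when the $1$ in the numerator of (I.3) is replaced by a compactly supported function $U(\mathbf k)$. The allowed coupling depends on $U$. The determinant bounds of Pedra and Salmhofer [PS] simplify the treatment of large frequencies and cover positive temperature, but retain this cutoff in the continuum. The cutoff was removed for $d=1$ in [BGPS] and for $d=2$ by Benfatto [B], who proved analyticity in $\lambda$. Salmhofer's review [S, §2.2] lists $d=3$ as open, and we know of no later solution. Ginibre's expansion [G] needs no cutoff, but requires small activity.

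Theorem V.2 constructs and bounds $\tilde\Omega_{C_0}(\lambda\mathcal V)$ with $U\equiv1$ in every dimension. It controls decay, the dependence on $\delta e$, and the powers of $\lambda$ used at later scales. Unlike [FKT], it is restricted to pair potentials, and the fields are smeared with an arbitrary Schwartz function. Remark V.3 discusses these two restrictions. We do not address the infrared problem.

For $d\ge3$ one sign of $\lambda$ causes collapse, so the proof cannot rest on a convergent power series. In §II we set up an algebra of Borel summable series instead. In §III we prove the estimate that replaces the Gram bound. It combines stability, exponential weights in the manner of Davies [Da], and the local exclusion principle of Dyson and Lenard [DL]. In §IV this estimate drives a polymer expansion for a finite range part of the covariance, a device familiar from [BGM]. In §V we choose the range to be of order $|\lambda|^{1/d}$ and integrate out the rest by Gram's inequality. In §VI we identify the result with a limit of cutoff models and prove divergence.

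## II. Norms and Borel Sums

The letter $c$ denotes constants that depend only on $d,q,r,r_0$ and, from §V on, on $e$ and $\nu$.

**Definition II.1.** Let $\alpha_0,\alpha\in[0,1]$. All estimates will be uniform in these parameters. If the projections of $Z\subset\mathbb R^{d+1}$ to time and space have diameters $D_0$ and $D$, set

$$\omega(Z)=(1+\alpha_0D_0)^{r_0}(1+\alpha D)^r.$$

Then $\omega(Z\cup Z')\le\omega(Z)\omega(Z')$ whenever the closures of $Z$ and $Z'$ meet. For a kernel $C$, which may be a measure, and for a potential $v$, set

$$\|C\|=\int\omega(\{0,x\})\,|C(x)|\,dx,\qquad |||v|||=\sum_b\big\|(1+\alpha|\mathbf x|)^rv\big\|_{L^q(b)}.$$

Here $b$ runs over the integer translates of $[0,1)^d$. The first norm is submultiplicative under convolution. We always assume $|||v|||<\infty$.

**Definition II.2.** Let $\mathbb D_\rho=\{|\lambda|<\rho,\ \operatorname{Re}\lambda>0\}$. Denote by $\mathcal A_\rho$ the space of holomorphic functions $f(\lambda,z)$ on $\mathbb D_\rho\times\{|z|<2\}$ with

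$$|f|_\rho=\sum_{p\ge0}\frac{\rho^p}{p!^2}\sup|\partial_\lambda^pf|<\infty.$$

The variable $z$ is auxiliary and will eventually be set to one.

**Lemma II.3.**

i) *$\mathcal A_\rho$ is a Banach algebra. Each element has a Taylor series at $(0,0)$, whose coefficients are continuous functionals.*

ii) *Each element is the Borel sum of its Taylor series in $\lambda$. In particular, it is determined by that series.*

iii) *If a sequence is bounded in $\mathcal A_\rho$ and its Taylor coefficients converge, then it converges pointwise to an element of $\mathcal A_\rho$ with the limiting coefficients.*

iv) *If $\rho'\le\rho$, then $|f-f(0,\cdot)|_{\rho'}\le2\frac{\rho'}\rho|f|_\rho$.*

**Proof:** Part (i) follows from Leibniz's rule and the fact that all derivatives extend continuously to $\lambda=0$.

Since $\mathbb D_\rho$ is convex, the Taylor remainder of order $p$ is at most $|f|_\rho\,p!\,(|\lambda|/\rho)^p$. The Nevanlinna–Sokal theorem [So] states that a holomorphic function with such remainders on the disc $\{\operatorname{Re}\lambda^{-1}>\rho^{-1}\}$ is the Borel sum of its series. This disc lies in $\mathbb D_\rho$, which proves (ii).

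For (iii), the Arzelà–Ascoli theorem gives subsequences that converge with all derivatives, up to $\lambda=0$. Their limits lie in $\mathcal A_\rho$ by Fatou's lemma and coincide by (ii).

For (iv), apply the mean value theorem to the term $p=0$, and use $(\rho'/\rho)^p\le\rho'/\rho$ in the others. ∎

We say that a formal series belongs to $\mathcal A_\rho$ if it is the Taylor series of an element, and we identify the two. An identity between such formal series is then also an identity between their sums.

**Definition II.4.** Let $\mathcal W=\sum_n\int W_n(\xi_1,\dots,\xi_n)\,\psi(\xi_1)\cdots\psi(\xi_n)$, with antisymmetric kernels. Write

$$\mathcal W[f_1,\dots,f_n]=n!\int W_n\,f_1\otimes\cdots\otimes f_n,\qquad\mathcal W^S(\psi)=\mathcal W(S\psi).$$

If the kernels take values in $\mathcal A_\rho$, set

$$\|W_n\|_\rho=\max_i\sup_{\xi_i}\int\prod_{j\ne i}d\xi_j\ \omega(\{x_1,\dots,x_n\})\,|W_n|_\rho,\qquad N_\rho(\mathcal W;h)=\sum_{n\ge1}h^n\|W_n\|_\rho.$$

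For a complex valued kernel, set

$$\|W_n\|_*=\max_{\emptyset\ne I\subset\{1,\dots,n\}}\ \sup_{\xi_i,\ i\in I}\int\prod_{j\notin I}d\xi_j\ \omega(\{x_1,\dots,x_n\})\,|W_n|.$$

We next check that the formal series exist. Let $A=\partial_0-\Delta$. Let $G(x)$ be its fundamental solution, equal to the heat kernel for $x_0>0$ and to zero for $x_0\le0$. Call $C$ *admissible* if $|C(x)|\le K e^{-x_0/K}G(x)+g(x)$ for some $K>0$ and some bounded integrable $g$.

**Lemma II.5.** *A connected Feynman graph with vertices $\mathcal V$ and admissible lines converges absolutely when one of its points is held fixed.*

**Proof:** Choose one of the two majorants for each line. Among the $g$–lines, keep a minimal set that connects the graph, and bound the others by $\sup g$. Integration over relative translations turns each line kept into $\|g\|_{L^1}$. So it suffices to treat a connected graph with heat kernel lines only.

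Fix the times $t_1<\dots<t_p$ of its vertices. By connectedness, the exponential factors give $e^{-(t_p-t_1)/K}$. Lines run strictly forward in time. Hence they form open paths, possibly of length zero, and the two points of a vertex lie on different paths. Extend each path to a Brownian path on $[t_1,t_p]$ with Lebesgue initial distribution. This does not change the integral.

Let $I_j$ be the integral of the first $j$ factors $|v|$, modulo translations of each group of paths linked by these factors. Then $I_0=1$. If vertex $j$ links two different groups, $I_j=\|v\|_{L^1}I_{j-1}$. Otherwise $j\ge2$, and the Markov property at $t_{j-1}$ and Hölder's inequality give

$$I_j\le c\,\|v\|_{L^q}(t_j-t_{j-1})^{-d/2q}I_{j-1}.$$

Since $d<2q$, the time integrals converge. ∎

We also use quadratic vertices $\mathcal Q=-\int\bar\psi\,w\psi$. Here $w(\mathbf k)$ is a constant plus a compactly supported function, possibly complex, with $\|w\|<\infty$. Its kernel is $\delta(x_0)\hat w(\mathbf x)$, where $\hat w$ is a multiple of $\delta$ plus a bounded integrable function. A chain of admissible lines and such vertices is again admissible. If all vertices lie in a bounded region, only the values of the lines in that region matter. Fubini's theorem therefore justifies, order by order, the rules of Gaussian integration used below.

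## III. A Bound in Fock Space

Fix a smooth function $0\le\chi\le1$, supported in $(-1,1)^{d+1}$ and equal to one near the origin. Set $P(x)=\chi(x)G(x)$. Since $G$ is smooth away from the origin,

$$AP=\delta-R\quad\text{with }R\in C_0^\infty(\mathbb R^{d+1}),\qquad(P-G)(k)=-\frac{R(k)}{A(k)}.\tag{III.1}$$

Here $A(k)=-ik_0+\mathbf k^2$, whose reciprocal is locally integrable.

**Definition III.1.** A *cube* is a set $B=[j,j+1)\times b$ with $j\in\mathbb Z$ and $b$ as in Definition II.1. Two cubes *touch* if their closures meet. A finite set $X$ of cubes is identified with its union. It has $|X|$ elements, and $X^+$ is the set of cubes touching it.

A *line* is an unordered pair $\ell=\{B,B'\}$ of cubes with the same $j$. We allow $B=B'$. Let $\mathcal V_\ell$ and $\mathcal Q_\ell$ be the parts of $\mathcal V$ and $\mathcal Q$ in which one point lies in $B$ and the other in $B'$. Set

$$\mathcal U_\ell=\lambda\mathcal V_\ell+z\mathcal Q_\ell,\qquad\kappa_\ell=\|v\|_{L^q(b-b')}+|\hat w|(b-b')+|\hat w|(b'-b).$$

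On the fermionic Fock space over $L^2(\mathbb R^d;\mathbb C^2)$, let $V_\ell(t)$ and $Q_\ell(t)$ be the normal ordered operators corresponding to $-\mathcal V_\ell$ and $-\mathcal Q_\ell$. They vanish unless $j\le t<j+1$. In that case, $V_\ell(t)$ multiplies by the sum of $v$ over the pairs of particles with one member in $b$ and the other in $b'$.

Let $\mathcal N_b$ count the particles in $b$, and let $T_b$ be the form $\sum_i\int1_b(\mathbf x_i)|\nabla_i\Psi|^2$. Put $\mathcal N=\sum_b\mathcal N_b$ and $T=\sum_bT_b$. Finally, $\mathcal N_X(t)$ counts the particles with $(t,\mathbf x_i)\in X$.

**Lemma III.2.** *The following inequalities hold between quadratic forms.*

i) *For every $c_1>0$ there is a $c_2$ with $c_1\mathcal N_b\le\frac12T_b+c_2$.*

ii) $|V_\ell(t)|\,e^{-\mathcal N_b}\le c\,\kappa_\ell\,(T_{b'}+\mathcal N_{b'})$.

iii) $\sum_{\ell\subset X}|V_\ell(t)|\le c\,|||v|||\ \mathcal N\,(T+\mathcal N_X(t))$.

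**Proof:** i) Let $\Pi$ be the spectral projection of the Neumann Laplacian $-\Delta_b$ onto $[0,2c_1]$. For one particle, $c_11_b\le-\frac12\Delta_b+c_1\Pi$. For fermions, the second quantization of $\Pi$ is bounded by its rank.

ii) Let $n_j=\sum_{i\ne j}1_b(\mathbf x_i)$. The left hand side is at most

$$\sum_j1_{b'}(\mathbf x_j)\,e^{-n_j}\sum_{i\ne j}1_b(\mathbf x_i)\,|v(\mathbf x_i-\mathbf x_j)|.$$

As a function of $\mathbf x_j$, the $j$th term has $L^q(b')$ norm at most $n_je^{-n_j}\kappa_\ell\le\kappa_\ell$. Now apply the Sobolev inequality $\int_{b'}|u||f|^2\le c\|u\|_{L^q(b')}\|f\|^2_{H^1(b')}$.

iii) Argue in the same way, using that $\sum_{i\ne j}|v(\mathbf x_i-\cdot)|$ has $L^q$ norm at most $\mathcal N\,|||v|||$. ∎

**Proposition III.3.** *There is an $\varepsilon_1>0$ such that the following holds if $|||v|||\le\varepsilon_1$ and $\|w\|\le1$. Let $X$ be a finite set of cubes. Let numbers $s_\ell\in[0,1]$, $\ell\subset X$, obey*

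$$V_s(t):=\sum_{\ell\subset X}s_\ell V_\ell(t)\ge-\mathcal N_X(t).\tag{III.2}$$

*Let $\mathcal L$ be a set of lines $\ell=\{B_\ell,B'_\ell\}\subset X$, labelled so that the cubes $B_\ell$ are distinct. Put $d_B=\#\{\ell\in\mathcal L:B'_\ell=B\}$ and*

$$F=\exp\Big(\sum_{\ell\subset X}s_\ell\,\mathcal U_\ell\Big)\prod_{\ell\in\mathcal L}\mathcal U_\ell,\qquad\kappa(\mathcal L)=\prod_{\ell\in\mathcal L}\kappa_\ell\prod_{B\in X}d_B!.$$

*Then, for all $n\ge0$ and all $C^2$ functions $f_1,\dots,f_n$ on $\mathcal B$, the series $(\mu_P*F)[f_1,\dots,f_n]$ belongs to $\mathcal A_1$ and*

$$\big|(\mu_P*F)[f_1,\dots,f_n]\big|_1\le c^{|X|+n}\,\kappa(\mathcal L)\prod_i\|f_i\|_{H^2(X^+)}.\tag{III.3}$$

**Proof:** Write $\zeta(g)=\int g(\xi)\zeta(\xi)\,d\xi$. Steps 1 and 2 show that, for continuous $g_i$ supported in $X^+$ with $\|g_i\|_{L^2}\le1$,

$$\Big|\int F(\zeta)\,\zeta(g_1)\cdots\zeta(g_n)\,d\mu_G(\zeta)\Big|_1\le c^{|X|+n}\kappa(\mathcal L).\tag{III.4}$$

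We have $|\lambda|_1=|z|_1=2$ and $|\mathcal L|\le|X|$. So, in proving (III.4), we may replace each factor $\mathcal U_\ell$, $\ell\in\mathcal L$, by one of $\mathcal V_\ell$ and $\mathcal Q_\ell$. Let $O_\ell(t)$ be the corresponding operator. We may also assume $\kappa_\ell>0$ for $\ell\in\mathcal L$. Fix the number $p$ of $\lambda$–derivatives. If $p=0$, terms containing $p$ are to be omitted.

*Step 1: An evolution equation.* Let $\mathcal G$ be the algebra with anticommuting generators $\theta_1,\dots,\theta_n$ and central generators $\tau_\ell$, $\ell\in\mathcal L$, and $\tau'_1,\dots,\tau'_p$, all of square zero. Declare its monomials orthonormal. Multiplication by $\tau_\ell$ or $\tau'_j$ has norm one. By the canonical anticommutation relations, multiplication by $\sum c_i\theta_i$ has norm $(\sum|c_i|^2)^{1/2}$.

On the graded tensor product of $\mathcal G$ and Fock space, define

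$$H(t)=T+\lambda V_s+z\sum_{\ell\subset X}s_\ell Q_\ell+\sum_{\ell\in\mathcal L}y_\ell\tau_\ell O_\ell+\frac{16}{p^2}\sum_{j=1}^p\tau'_jV_s+\Sigma(t),$$

$$\Sigma(t)=\sum_i\theta_i\int d\mathbf x\,\big(g_i(t,\mathbf x,0)\,a(\mathbf x)+g_i(t,\mathbf x,1)\,a^*(\mathbf x)\big),\qquad y_\ell=\frac{\varepsilon_1}{\kappa_\ell\,d_{B'_\ell}}.$$

Solve $\dot\Psi=-H(t)\Psi$, starting from $1\otimes|0\rangle$ at a time before $X^+$. Each particle created uses up one $\theta_i$, so we work in an invariant subspace with at most $n$ particles. There $H(t)-T$ is form bounded by $T$ with relative bound zero.

By Lions' theorem on bounded coercive forms [LM, Chapter 3], there is a unique solution with $\Psi\in L^2_tH^1$ and $\dot\Psi\in L^2_tH^{-1}$ on bounded time intervals. For such functions $\frac d{dt}\|\Psi\|^2=2\operatorname{Re}\langle\Psi,\dot\Psi\rangle$. The solution is entire in $(\lambda,z)$, because it is obtained by inverting an operator that is affine in $(\lambda,z)$.

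Its Taylor coefficients are the terms of the Dyson series. Wick's theorem expresses their vacuum components as graphs with lines $G$. For unbounded $v$ this follows by truncating $v$ and using Lemma II.5. Hence, at a time after $X^+$, the coefficient of the product of all generators in the vacuum component of $\Psi$ has the Taylor series

$$\pm\Big(\frac{16}{p^2}\Big)^p\prod_{\ell\in\mathcal L}y_\ell\ \ \partial_\lambda^p\int F\,\zeta(g_1)\cdots\zeta(g_n)\,d\mu_G.\tag{III.5}$$

*Step 2: A weighted energy estimate.* We use a weight that drops each time one of the generators $\tau_\ell,\tau'_j$ acts. The drop compensates for the growth of the pair interaction with the particle number.

Let the functions $0\le\chi_B\le1$ be translates of one smooth function, with $\chi_B=1$ on $B$ and support in $B^+$. For a monomial $m\in\mathcal G$ put

$$\Phi_m(x)=\sum_{\ell\in\mathcal L:\ \tau_\ell\nmid m}\chi_{B_\ell}(x)+\frac1p\,\#\{j:\tau'_j\nmid m\}.$$

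The $B_\ell$ are distinct, so $0\le\Phi_m\le c$ and the first derivatives of $\Phi_m$ are bounded by $c\,1_{X^+}$. Let $\Phi(t)$ multiply the $m$–component by $\sum_i\Phi_m(t,\mathbf x_i)$, and set $\Psi'=e^\Phi\Psi$. Then

$$\tfrac12\tfrac d{dt}\|\Psi'\|^2=\operatorname{Re}\big\langle\Psi',(\dot\Phi-e^\Phi He^{-\Phi})\Psi'\big\rangle.$$

Let $\lambda\in\mathbb D_1$ and $|z|<2$, and abbreviate $\mathcal N^+=\mathcal N_{X^+}(t)$. We estimate the terms as forms.

a) We have $\dot\Phi\le c\,\mathcal N^+$ and $\operatorname{Re}\,e^\Phi Te^{-\Phi}=T-\sum_i|\nabla\Phi_m(t,\mathbf x_i)|^2\ge T-c\,\mathcal N^+$.

b) The operator $V_s$ commutes with $\Phi$, and $\operatorname{Re}\lambda V_s\ge-\mathcal N^+$ by (III.2).

c) The conjugate of $z\sum s_\ell Q_\ell$ is a one body operator localized in $X$, with kernel bounded by $c|\hat w|$. It contributes at most $c\,\mathcal N^+$.

d) We have $e^\Phi\tau_\ell V_\ell e^{-\Phi}=\tau_\ell V_\ell\exp(-\sum_i\chi_{B_\ell}(t,\mathbf x_i))$. By Lemma III.2.ii, its form is bounded in absolute value by $c\kappa_\ell(T_{b'_\ell}+\mathcal N_{b'_\ell})$. The conjugate of $\tau_\ell Q_\ell$ is bounded by $c\kappa_\ell(\mathcal N_{b_\ell}+\mathcal N_{b'_\ell})$, by the Schwarz inequality. By the choice of $y_\ell$, the sum over $\mathcal L$ contributes at most $c\varepsilon_1(T+\mathcal N^+)$.

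e) We have $e^\Phi\tau'_jV_se^{-\Phi}=\tau'_jV_se^{-\mathcal N/p}$ and $\mathcal Ne^{-\mathcal N/p}\le p$. By Lemma III.2.iii, these $p$ terms, with their prefactor $16/p^2$, contribute at most $c\varepsilon_1(T+\mathcal N^+)$.

f) Conjugation multiplies $a(\mathbf x)$ and $a^*(\mathbf x)$ by bounded functions. So $\Sigma$ contributes at most

$$c\int d\mathbf x\,\|a(\mathbf x)\Psi'\|\Big(\sum_i|g_i(t,\mathbf x)|^2\Big)^{1/2}\|\Psi'\|\le\langle\Psi',\mathcal N^+\Psi'\rangle+c\sum_i\|g_i(t)\|_{L^2}^2\|\Psi'\|^2.$$

Choose $\varepsilon_1$ so that (d) and (e) use at most half of $T$. Apply Lemma III.2.i to $c\,\mathcal N^+-\frac12T$. If $X^+$ has $n_t$ cubes at time $t$, the result is

$$\tfrac d{dt}\|\Psi'\|^2\le c\Big(n_t+\sum_i\|g_i(t)\|_{L^2}^2\Big)\|\Psi'\|^2.$$

Thus $\|\Psi'\|\le c^{|X|+n}$. Since $\Phi$ vanishes on the vacuum, this also bounds (III.5). Finally, $(p^2/16)^p\le2^{-p}p!^2$ and $\prod_\ell d_{B'_\ell}=\prod_Bd_B^{d_B}\le3^{|X|}\prod_Bd_B!$. Summing over $p$ gives (III.4).

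*Step 3: External fields.* The function $F$ involves only fields in $X$. We may therefore multiply each $f_i$ by $1-\prod_{B\in X}(1-\chi_B)$, and assume that it is supported in $X^+$. For $\psi=\sum_i\theta_if_i$ put $\eta=A\psi$, so that $\psi=G\eta$. Completing the square gives

$$(\mu_G*F)(\psi)=e^{-\bar\psi A\psi}\int F(\zeta)\,e^{\bar\eta\zeta+\bar\zeta\eta}\,d\mu_G(\zeta).$$

The coefficient of $\theta_1\cdots\theta_n$ is a sum of at most $3^n$ terms. Each is the product of a determinant $\det\big[\int f_i(\cdot,1)\,Af_j(\cdot,0)\big]$ and an integral of the form (III.4). Gram's inequality in $L^2$ now gives (III.3) with $G$ in place of $P$.

*Step 4: From $G$ to $P$.* Let $D=P-G$, so that $\mu_P*F=\mu_D*(\mu_G*F)$. Represent each $D$–line by its Fourier integral. The term of $(\mu_P*F)[f_1,\dots,f_n]$ with $m$ such lines is

$$\pm\frac1{m!}\int\prod_{j=1}^m\frac{D(k_j)\,dk_j}{(2\pi)^{d+1}}\ (\mu_G*F)[f_1,\dots,f_n,E_{k_1},\bar E_{k_1},\dots,E_{k_m},\bar E_{k_m}].$$

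Here $E_k$ and $\bar E_k$ are plane waves in the unbarred and barred components, and spins are summed. Their $H^2(X^+)$ norms are at most $c(1+|k|)^2|X|^{1/2}$. By (III.1), $\int(1+|k|)^4|D(k)|\,dk<\infty$. So this term is at most $(c|X|)^m/m!$ times the bound of Step 3. The sum over $m$ converges in $\mathcal A_1$ and gives (III.3). ∎

## IV. The Short Range Covariance

Let $S(k)=(1+|k|^2)^{-d-2}$. Its kernel is $C^2$, and its derivatives of order at most two are bounded by $ce^{-|x|/2}$.

**Theorem IV.1.** *For each $h\ge1$ there is an $0<\varepsilon_0\le\min\{\varepsilon_1,\frac13\}$ such that, if $v$ obeys (I.1) and $|||v|||+\|w\|\le\varepsilon_0$, then*

$$N_1\big(\Omega_P(\lambda\mathcal V+z\mathcal Q)^S;h\big)\le c.$$

**Proof:** *Step 1: Polymers.* Restrict all vertices to a finite set $\Gamma$ of cubes. Apply the forest formula (A.1) to $\exp\sum_{\ell\subset\Gamma}\mathcal U_\ell$, interpolating the lines between distinct cubes. For each cube $B$ that the forest leaves isolated, write

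$$e^{\mathcal U_{BB}}=1+\int_0^1ds\ \mathcal U_{BB}\,e^{s\,\mathcal U_{BB}}.$$

Discard the cubes that receive the term $1$. Group the others into components, joining two cubes if they touch or share a line of the forest.

Distinct components are at distance at least one in the maximum norm, so $P$ does not connect them. Therefore

$$\mu_P*\exp\sum_{\ell\subset\Gamma}\mathcal U_\ell=\sum_{\{X_1,\dots,X_k\}}\prod_j\mathcal K(X_j).$$

The sum is over families of mutually nontouching subsets of $\Gamma$. The activity $\mathcal K(X)$ is a sum over the forests $\mathcal T$ on $X$ that, together with the touching pairs, connect $X$.

The term of $\mathcal T$ is an average of functions $\mu_P*F$ as in Proposition III.3. The set $\mathcal L$ consists of the lines of $\mathcal T$ and the lines $\{B,B\}$ at its isolated cubes. Root each tree, and let $B_\ell$ be the end of $\ell$ farther from the root. Then the $B_\ell$ are distinct, $d_B!\le(\deg_{\mathcal T}B)!$ and $|\mathcal L|\ge|X|/2$.

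By the remark after (A.1), $V_s$ is an average of operators $\sum_i\sum_{\ell\subset Z_i}V_\ell$ with disjoint $Z_i\subset X$. Applying (I.1) to the particles in each $Z_i$ proves (III.2).

Now use Proposition III.3 with translates of $S$ as test functions. For all $n\ge0$, the kernels of $\mathcal K(X)^S$ obey

$$n!\,\big|K^S_n(X;\xi_1,\dots,\xi_n)\big|_1\le\pi(X)\prod_i\varrho_X(x_i),\tag{IV.1}$$

where

$$\pi(X)=c^{|X|}\sum_{\mathcal T}\kappa(\mathcal L),\qquad\varrho_X(x)=c\sum_{B\in X}e^{-\operatorname{dist}(x,B)/2}.$$

*Step 2: The activities are small.* We claim that

$$\sup_B\sum_{X\ni B,\ |X|=m}\omega(X)\,\pi(X)\le(c\sqrt{\varepsilon_0})^m.\tag{IV.2}$$

Set $J(B,B')=\omega(B\cup B')\big(\kappa_{BB'}/\varepsilon_0+1_{B\text{ touches }B'}\big)$, with $\kappa_{BB'}=0$ for cubes at different times. Then $\sum_{B'}J(B,B')\le c$.

Extract a factor $\varepsilon_0$ from each line of $\mathcal L$. Complete $\mathcal T$ to a spanning tree $\mathcal T'$ of $X$ by adding touching pairs. Each $\mathcal T'$ arises from at most $2^m$ forests. So the sum in (IV.2) is at most

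$$\frac{c^m\varepsilon_0^{m/2}}{(m-1)!}\sum_{\mathcal T'\text{ on }\{1,\dots,m\}}\ \prod_i(\deg_{\mathcal T'}i)!\sum_{B_2,\dots,B_m}\ \prod_{\{i,j\}\in\mathcal T'}J(B_i,B_j),\qquad B_1=B.$$

Summing over the cubes from the leaves inward and using (A.2) proves (IV.2).

*Step 3: The logarithm.* Use the Mayer series (A.3). Consider a cluster $(X_1,\dots,X_k)$ with union $Z$, and let $m=\sum_j|X_j|$. By Leibniz's rule, $\prod_j\mathcal K(X_j)^S$ obeys (IV.1) with $\prod_j\pi(X_j)$ in place of $\pi(X)$ and $\sum_j\varrho_{X_j}$ in place of $\varrho_X$. Moreover,

$$\omega(\{x_1,\dots,x_n\})\le\prod_j\omega(X_j)\prod_i\big(1+\operatorname{dist}(x_i,Z)\big)^{r+r_0}.$$

Thus each integrated argument contributes at most $cm$. The fixed argument $x$ contributes at most $cm\sum_{B\in Z}e^{-\operatorname{dist}(x,B)/4}$. Since $(chm)^n/n!\le2^{-n}e^{2chm}$, the smeared kernel $W_n$ of the logarithm obeys

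$$h^n\|W_n\|_1\le c\,2^{-n}\sup_B\sum_{k\ge1}\frac1{k!}\sum_{X_1\cup\dots\cup X_k\ni B}|\Upsilon(X_1,\dots,X_k)|\prod_j\omega(X_j)\pi(X_j)e^{2ch|X_j|}.$$

For $\varepsilon_0$ small, depending on $h$, (IV.2) and (A.4) bound the supremum by one.

The majorant does not depend on $\Gamma$. So, as $\Gamma$ exhausts $\mathbb R^{d+1}$, each value of $W_n$ converges in $\mathcal A_1$. By Lemma II.5, its Taylor coefficients converge to the infinite volume graphs. ∎

## V. The First Scale

From now on $w=e-\delta e-\mathbf k^2$. For $L\in\mathbb N$ put $k^L=(k_0/L^2,\mathbf k/L)$ and

$$P_L(k)=L^{-2}P(k^L),\qquad R_L(k)=R(k^L),\qquad S_L(k)=S(k^L).$$

**Lemma V.1.** *There are $\varepsilon>0$ and $L_1,\mathfrak c,\gamma_0\ge1$ such that the following holds for $\|\delta e\|<2\varepsilon$ and $L\ge L_1$. One has $\|wP_L\|\le\frac12$ and, with $Y=(1+wP_L)^{-1}$,*

$$C_0=YP_L+S_L^2\,C',\qquad\|C_0\|,\ \|C'\|\le\mathfrak c,\qquad\int\frac{dk}{(2\pi)^{d+1}}|C'(k)|\le\gamma_0^2L^d.$$

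**Proof:** We have $\|w\|\le c$ and $\|P_L\|\le cL^{-2}$. This gives the first claim and $\|Y\|\le2$. By (III.1), $(A+w)YP_L=1-YR_L$. Multiplying by $C_0$ and using $(A+w)C_0=1-\nu$ gives

$$C_0-YP_L=Y(R_LC_0-\nu P_L).\tag{V.1}$$

First let $\delta e=0$ and fix one $L$. The functions $\nu$ and $R_LC_0$ have integrable mixed derivatives of all orders in $k_0$ and up to order $r+d+1$ in $\mathbf k$. So they have finite norm, and by (V.1) so does $C_0$.

The same argument applies to $\tilde C=(1-\tilde\nu)/(-ik_0+e)$, where $\tilde\nu$ has the same form as $\nu$ and is supported where $\nu=1$. For general $\delta e$,

$$C_0=C_0\big|_{\delta e=0}\,(1-\delta e\,\tilde C)^{-1}.$$

If $4\varepsilon\|\tilde C\|\le1$, this yields $\|C_0\|\le c$ and $|C_0(k)|\le c/|A(k)|$.

By (V.1), $C'=Y\big(S_L^{-2}R_L\,C_0-S_L^{-2}\nu\,P_L\big)$. The norms of $S_L^{-2}R_L$ and $S_L^{-2}\nu$ are bounded uniformly in $L$, so $\|C'\|\le c$. Finally, by scaling,

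$$\int|C'(k)|\,dk\le cL^d\int\frac{|R(k)|}{S(k)^2|A(k)|}\,dk+c\le cL^d.\qquad∎$$

**Theorem V.2.** *Fix $d,q,r,r_0,e$ and $\nu$ as in §I. There are $\lambda_0,\varepsilon>0$ and, for each even Schwartz function $\varphi$ on $\mathbb R^{d+1}$, a constant $K$, all independent of $\alpha_0$ and $\alpha$, with the following properties.*

*Let $v$ obey (I.1) and $|||v|||\le1$. Let $\delta e$ be compactly supported with $\|\delta e\|<2\varepsilon$, and let $C_0$ be the covariance (I.3). Denote by $W_{m,n}$ the kernel of degree $m$ in $\phi$ and $n$ in $\psi$ of*

$$\big[\tilde\Omega_{C_0}(\lambda\mathcal V)-\bar\phi C_0\phi\big](\varphi\phi,\varphi\psi).$$

i) *The perturbation series of every value of $W_{m,n}$ belongs to $\mathcal A_{\lambda_0}$, and so is Borel summable. Its sum is analytic in $\lambda\in\mathbb D_{\lambda_0}$ and in $\delta e$.*

ii) *For all $\lambda\in\mathbb D_{\lambda_0}$ and all $m,n$,*

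$$\|W_{m,n}\|_*\le K^{m+n}|\lambda|^{\max\{1,(m+n-2)/2\}},\qquad\|W_{0,4}-\lambda V^\varphi\|_*\le K|\lambda|^2,$$

*where $V^\varphi$ is the kernel of $\mathcal V^\varphi$.*

iii) *If moreover $\|\delta e\|<\varepsilon$ and $\delta e'$ is compactly supported, then*

$$\Big\|\tfrac d{ds}W_{m,n}(\delta e+s\,\delta e')\big|_{s=0}\Big\|_*\le\tfrac1\varepsilon K^{m+n}|\lambda|^{\max\{1,(m+n-2)/2\}}\|\delta e'\|.$$

**Proof:** Take the constants of Lemma V.1, and take $\varepsilon_0$ from Theorem IV.1 with $h=6\gamma_0$. Choose an integer $L_0\ge L_1$ with $L_0^{-2}\|w\|\le\varepsilon_0/2$ for all allowed $\delta e$. Let $L\ge L_0$ and $\gamma=\gamma_0L^{d/2}$.

*Step 1: Scaling.* Substitute $\psi(x)=L^{d/2}\psi'(L^2x_0,L\mathbf x)$. This turns $P_L,S_L$ into $P,S$, and the weight parameters into $\alpha_0/L^2,\alpha/L$. The vertices become

$$v'(\mathbf x)=L^{-2}v(\mathbf x/L),\qquad w'(\mathbf k)=L^{-2}w(L\mathbf k).$$

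With the new weights, $\|w'\|=L^{-2}\|w\|$. Hölder's inequality on the $L^d$ subcubes of each spatial unit cube gives $|||v'|||\le L^{d-2}$. The norm of a kernel of degree $n$ is $L^{d+2-dn/2}$ times that of the primed kernel.

Put $\rho_1=\frac12\varepsilon_0L^{2-d}$. The potential $\rho_1v'$ obeys (I.1) and has norm at most $\varepsilon_0/2$. Theorem IV.1, evaluated at $z=1$, gives

$$N_{\rho_1}\big(\Omega_{P_L}(\lambda\mathcal V+\mathcal Q)^{S_L};6\gamma\big)\le cL^{d+2}.\tag{V.2}$$

*Step 2: Absorbing $\mathcal Q$.* Sum the chains of $\mathcal Q$–vertices in each graph that contains a $\mathcal V$–vertex. Internal lines become $YP_L$, and external legs acquire a factor $Y$. Hence

$$\Omega_{YP_L}(\lambda\mathcal V)(\psi)=\big[\Omega_{P_L}(\lambda\mathcal V+\mathcal Q)-\Omega_{P_L}(\mathcal Q)\big](Y^{-1}\psi).\tag{V.3}$$

These sums converge absolutely at each order in $\lambda$. Indeed, $P\le3e^{-x_0}G$, so in primed variables the chains are dominated by

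$$\sum_{j\ge0}3^{j+1}e^{-x_0}\frac{x_0^j}{j!}\ G(x_0,\cdot)*|\hat w'|^{*j}.$$

This is admissible because $3\|w'\|\le\frac12$. In particular, $YP_L$ and $C_0$ are admissible.

Let $\mathcal W_1=\Omega_{YP_L}(\lambda\mathcal V)^{S_L}$ and $\rho=\vartheta L^{-d}$, where $0<\vartheta\le\varepsilon_0/2$. By (V.2), (V.3), Lemma II.3.iv and $\|Y^{-1}\|\le2$,

$$N_\rho(\mathcal W_1;3\gamma)\le2\frac\rho{\rho_1}\,cL^{d+2}=\frac{4c\vartheta}{\varepsilon_0}L^d.$$

Fix $\vartheta$, independently of $L$, so that the right hand side is at most $\gamma^2/(16\mathfrak c)$.

*Step 3: The remaining covariance.* By the semigroup property and Lemma V.1, $\Omega_{C_0}(\lambda\mathcal V)^{S_L}=\Omega_{C'}(\mathcal W_1)$. Lemma A.1 bounds its norm $N_\rho(\,\cdot\,;\gamma)$ by $\gamma^2$. So its kernels $W^L_n$, which vanish for odd $n$, obey

$$\|W_n^L\|_{\vartheta L^{-d}}\le L^{-d(n-2)/2}\qquad\text{for all }n\ge2,\ L\ge L_0.\tag{V.4}$$

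*Step 4: The choice of $L$.* By (I.2), $W_{m,n}$ is $\binom{m+n}m$ times $W^L_{m+n}$, convolved with $C_0S_L^{-1}\varphi$ in $m$ arguments and with $S_L^{-1}\varphi$ in the others. The weighted $L^1$ and $L^\infty$ norms of these two kernels are bounded uniformly in $L$.

Set $\lambda_0=\vartheta L_0^{-d}$. The case $L=L_0$ of (V.4) shows that $W_{m,n}$ takes values in $\mathcal A_{\lambda_0}$. By Lemma II.3.ii, different values of $L$ give the same function on their common domain.

Given $\lambda\in\mathbb D_{\lambda_0}$, choose the largest $L$ with $\vartheta L^{-d}>|\lambda|$. Then $L^{-d}\le2^d|\lambda|/\vartheta$, and (V.4) gives the first bound in (ii) for $m+n\ge4$.

All kernels vanish at $\lambda=0$, and the first order term of $W_{0,4}$ is $\lambda V^\varphi$. Taylor's theorem and (V.4) with $L=L_0$ therefore give the rest of (ii).

In Step 1, the coefficient of $z^j$ is a polynomial in $w$, and the series in $z$ converges geometrically at $z=1$. The functions $Y$, $C_0$ and $C'$ are analytic in $\delta e$, and the series of Lemma A.1 converges uniformly. This proves analyticity in $\delta e$. Part (iii) is Cauchy's estimate on the circle $|s|=\varepsilon/\|\delta e'\|$. ∎

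**Remark V.3.**

i) The weights intended for applications in [FKT, Remark VIII.7.iii] are $\rho_{m;n}=|\lambda|^{-(1-\upsilon)\max\{1,(m+n-2)/2\}}$. For every $\beta$ and every $\upsilon>0$, part (ii) gives

$$\sum_{m,n}\beta^{m+n}\rho_{m;n}\|W_{m,n}\|_*=O(|\lambda|^\upsilon).$$

Amputation, as in [FKT, Theorem X.12], replaces $C_0$ in Step 4 by $1-\nu+\delta e\,C_0$. So the amputated kernels obey the same bounds.

ii) The moments of the counterterm need not be small. Suppose that its kernel has small $L^1$ norm and $r$th moment $\mathfrak m$, with $r\ge1$. Choosing $\alpha^{-r}=c(1+\mathfrak m)$ shows that the $r$th spatial moments of $W_{m,n}$ grow at most linearly in $\mathfrak m$.

iii) The radius $\lambda_0$ does not depend on $\varphi$, and (V.4) defines the unsmeared kernels as tempered distributions. If $\varphi(k)=1$ on the support of $\nu$, smearing $\psi$ has no effect on later scales. Smearing $\phi$ is needed for supremum bounds when $d\ge3$, because the Hartree graph contains the unbounded term $x_0G(x)$. We do not know whether the bounds hold with $\psi$ unsmeared.

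iv) The general integrable interactions of [FKT] cannot all be admitted when $U\equiv1$. For the contact interaction, the second order ladder contains $\int_{0<x_0<1}G(x)^2dx$, which is infinite for $d\ge2$.

v) Let $d\le2$ and $q=\infty$. Counting Neumann eigenvalues gives $\mathcal N_b^2\le c(T_b+\mathcal N_b)$, so that $|V_s|\le c\,|||v|||\,(T+\mathcal N^+)$. This can replace item (b) in the proof of Proposition III.3. Theorem V.2 then holds on a full disc and without (I.1). This gives analyticity of the kind found in [BGPS] and [B].

## VI. Cutoff Limits and Divergence

Let $u\in C_0^\infty(\mathbb R^d)$ be even and nonnegative, with integral one. Put $u_M(\mathbf x)=M^du(M\mathbf x)$ for $M\ge1$, and $u_\infty=\delta$. For a finite set $\Lambda$ of cubes define

$$\mathcal V_\Lambda=\sum_{\ell\subset\Lambda}\mathcal V_\ell,\qquad Z_{\Lambda,M}=\mu_{C_0}*\exp\big(\lambda\mathcal V_\Lambda^{u_M}\big).$$

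Every internal line now carries the ultraviolet cutoff $\hat u(\mathbf k/M)^2$.

**Proposition VI.1.** *Assume the hypotheses of Theorem V.2, and let $f_1,\dots,f_n$ be Schwartz functions. For $M<\infty$, the series $Z_{\Lambda,M}[f_1,\dots,f_n]$ converges for all $\lambda\in\mathbb C$. For $\lambda\in\mathbb D_{\lambda_0}$, the constant term of $Z_{\Lambda,M}$ is nonzero for large $M$, and for $n\ge1$*

$$\lim_{\Lambda\uparrow\mathbb R^{d+1}}\ \lim_{M\to\infty}\ (\log Z_{\Lambda,M})[f_1,\dots,f_n]=\Omega_{C_0}(\lambda\mathcal V)[f_1,\dots,f_n].$$

**Proof:** Fix $\Lambda$, and a finite set $X$ of cubes containing the supports of all $\mathcal V_\Lambda^{u_M}$. Let $V_M(t)$ be the corresponding operator. The map

$$\iota f=\big(\hat u_Mf,\ (1-\hat u_M^2)^{1/2}f\big)$$

is an isometry from $L^2$ to $L^2\oplus L^2$ that commutes with $\nabla$. The operator $V_M$ is the compression, by the second quantization of $\iota$, of the pair interaction among those particles of the first summand that lie in $\Lambda$. Therefore, uniformly in $M\le\infty$,

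$$V_M\ge-\mathcal N,\qquad\pm V_M\le c\,|||v|||\ \mathcal N(T+\mathcal N).$$

Let $G_w$ be the kernel of $1_{x_0>0}\,e^{-x_0(-\Delta+w)}$. The spatial Fourier transform of $D=C_0-G_w$ has compact support in $\mathbf k$. It is smooth in $x_0$, since $(A+w)D=-\nu$. Cut $D$ off smoothly at time differences larger than those occurring in $X$. Then $\int(1+|k|)^4|D(k)|\,dk<\infty$.

Repeat the proof of Proposition III.3 for the potential $\lambda_0v$, with $\mathcal L=\emptyset$ and with $A+w,\ G_w,\ C_0$ in place of $A,\ G,\ P$. Note that $\lambda_0\le\varepsilon_1$. Use the weight

$$\Phi_m=\tfrac1p\,\#\{j:\tau'_j\nmid m\}-c_1t.$$

It does not depend on $\mathbf x$, so $\Phi$ commutes with $V_M$. The errors $c\,\mathcal N^+$ become $c\,\mathcal N$, and $\dot\Phi=-c_1\mathcal N$ absorbs them when $c_1$ is large. On the bounded time interval in question, the new weight changes the sources by bounded factors. Hence $Z_{\Lambda,M}[f_1,\dots,f_n]$ is bounded in $\mathcal A_{\lambda_0}$, uniformly in $M\le\infty$.

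For $M<\infty$, the operator $V_M$ is bounded on Fock space. The estimate with $p=0$ then holds locally uniformly for $\lambda\in\mathbb C$, so the function is entire.

As $M\to\infty$, $V_M\to V_\infty$ strongly and boundedly from $H^1$ to $H^{-1}$ at each particle number. The operator $(\partial_t+T)^{-1}$ maps $L^2_tH^{-1}$ boundedly to $L^2_tH^1\cap C_tL^2$. So every Dyson term converges. By dominated convergence in Step 4 of that proof, every Taylor coefficient converges too. Lemma II.3.iii gives $Z_{\Lambda,M}[f_1,\dots,f_n]\to Z_{\Lambda,\infty}[f_1,\dots,f_n]$ on $\mathbb D_{\lambda_0}$.

The proof of (V.4) applies to $\mathcal V_\Lambda$, with the same constants. Only clusters that meet $\Lambda$ contribute to the difference (V.3). So the majorant in §IV can be integrated over all arguments, and the last statement of Lemma A.1 applies. There are no vacuum graphs with lines $YP_L$, since these run forward in time.

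It follows that $Z_{\Lambda,\infty}=\exp\big(E+\Omega_{C_0}(\lambda\mathcal V_\Lambda)\big)$ with $E\in\mathcal A_{\lambda_0}$. This holds for the formal series, and hence for the sums. It proves the nonvanishing and identifies the inner limit. The outer limit follows from (V.4), Lemma II.5 and Lemma II.3.iii. ∎

The next result makes precise, in the present setting, the collapse argument of Dyson [Dy]. For Fermi gases see also [Ba].

**Proposition VI.2.** *Let $d\ge3$, $e=\mathbf k^2+1$ and $\nu=\delta e=0$. Let $v$ be real, even and bounded, with $|||v|||<\infty$.*

i) *If $\int v<0$, there is no $\rho>0$ such that, for every $\varphi$, all kernels of $\Omega_{C_0}(\lambda\mathcal V)^\varphi$ have finite norm $\|\cdot\|_\rho$.*

ii) *If $\int v>0$, the perturbation series of these kernels have no common disc of convergence in the $L^1$–$L^\infty$ norm.*

*Thus, in Theorem V.2, stability cannot be dropped and Borel summability cannot be improved to convergence.*

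**Proof:** i) Suppose that $\rho$ exists, and fix $0<\lambda<\rho$. Let

$$H_n=\sum_i(1-\Delta_i)+\lambda\sum_{i<j}v(\mathbf x_i-\mathbf x_j).$$

Choose a real $g\in C_0^\infty$ with $\sum_{\mathbf j\in\mathbb Z^d}g(\mathbf x+\mathbf j)^2=1$. The functions $L^{-d/2}g(\mathbf x/L)e^{2\pi i\mathbf j\cdot\mathbf x/L}$, $\mathbf j\in\mathbb Z^d$, are orthonormal and share one density $\varrho$. Fix $L$ so large that $\iint\varrho(\mathbf x)v(\mathbf x-\mathbf y)\varrho(\mathbf y)<0$.

Form the Slater determinant of the $n$ functions with smallest $|\mathbf j|$. Its direct energy is a negative multiple of $n^2$. Its exchange energy is $O(n)$, and its kinetic energy is $O(n^{1+2/d})$. For large $n$, it therefore has spectral weight in $(-\infty,0)$.

Create these $n$ orbitals by smooth sources in a short time interval before $0$, and let $\Psi$ be the resulting state at time $0$. We can take the sources to be convolutions with an even approximate identity $\varphi\in C_0^\infty$. As the interval and the support of $\varphi$ shrink, $\Psi$ tends to the Slater determinant. So we can arrange that $\langle\Psi,e^{-tH_n}\Psi\rangle\to\infty$ as $t\to\infty$.

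This quantity is the $2n$–point Green's function, tested with the sources and with their time reflections translated by $t$. Its Dyson series is entire, so it equals its Borel sum. It is also a polynomial in smeared connected Green's functions. By (I.2) and our assumption, these are bounded in $t$. This is a contradiction.

ii) We have $|\lambda^p|_\rho\le(2\rho)^p$. So convergence on a common disc would give finite norms $\|\cdot\|_\rho$ for small $\rho$, for both $v$ and $-v$. This contradicts (i). ∎

## Appendix A: Standard Expansion Formulae

**The forest formula** [BK, AR]. Let $g$ be a smooth function of variables $s_\ell$, indexed by the two element subsets of a finite set. Then

$$g(1,\dots,1)=\sum_{\text{forests }\mathcal T}\int_{[0,1]^{\mathcal T}}d\mathbf u\ \Big(\prod_{\ell\in\mathcal T}\frac\partial{\partial s_\ell}\,g\Big)(s(\mathbf u)).\tag{A.1}$$

Here $s_{ij}(\mathbf u)$ is the minimum of $u_\ell$ along the path from $i$ to $j$, and is zero if there is no such path. Set $s_{ii}=1$. For each $0<t<1$, the relation $s_{ij}>t$ is an equivalence relation. So $s$ is an average of indicator matrices of partitions, and in particular is positive semidefinite.

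**Counting trees.** By Cayley's formula, $(k-2)!/\prod_i(d_i-1)!$ trees on $k\ge2$ labelled vertices have degrees $d_1,\dots,d_k$. Hence

$$\sum_{\mathcal T}\prod_i(\deg_{\mathcal T}i)!=(k-2)!\binom{3k-3}{k-2}\le(k-2)!\,8^{k-1}.\tag{A.2}$$

**The Mayer series** [KP, U]. Let $\Upsilon(X_1,\dots,X_k)$ be the sum of $(-1)^{\#\text{edges}}$ over the connected graphs on $\{1,\dots,k\}$ all of whose edges join touching sets. For commuting activities, as formal series,

$$\log\sum_{\{X_j\}\text{ nontouching}}\prod_j\mathcal K(X_j)=\sum_{k\ge1}\frac1{k!}\sum_{X_1,\dots,X_k}\Upsilon(X_1,\dots,X_k)\prod_j\mathcal K(X_j).\tag{A.3}$$

If $\pi\ge0$ and $\sum_{X\text{ touching }B}\pi(X)e^{|X|}\le1$ for every cube $B$, then

$$\sup_B\sum_{k\ge1}\frac1{k!}\sum_{X_1\cup\dots\cup X_k\ni B}|\Upsilon(X_1,\dots,X_k)|\prod_j\pi(X_j)\le1.\tag{A.4}$$

The last estimate is the usual single scale bound; see [SW]. We include the proof because our kernels are weighted and take values in $\mathcal A_\rho$.

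**Lemma A.1.** *Let $\|C\|\le\mathfrak c$ and $\int\frac{dk}{(2\pi)^{d+1}}|C(k)|\le\gamma^2$. Let $\mathcal W$ be even, without constant term, and zero at $\lambda=0$. If $N_\rho(\mathcal W;3\gamma)\le\gamma^2/(16\mathfrak c)$, then*

$$N_\rho(\Omega_C(\mathcal W);\gamma)\le2N_\rho(\mathcal W;3\gamma).$$

*If also $\sum_n(3\gamma)^n\int|W_n|_\rho<\infty$, with all arguments integrated, then $\log\int e^{\mathcal W}d\mu_C\in\mathcal A_\rho$.*

**Proof:** Apply (A.1) to the covariances between $k$ copies of $\mathcal W$. The term of order $k$ in $\log\mu_C*e^{\mathcal W}$ becomes $1/k!$ times a sum over trees on the copies. The tree lines are contractions with $C$. The other contracted fields form a determinant with entries $s_{ij}C(x-y)$. Since $s$ is positive semidefinite with unit diagonal, Gram's inequality bounds the determinant by one factor $\gamma$ per field.

Consider a copy with $n$ fields and tree degree $j$. Its tree fields can be chosen in $n!/(n-j)!$ ways. Every other field is external or lies in the determinant, and has weight $\gamma$ in both cases. The resulting factor is

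$$\frac{n!}{(n-j)!}(2\gamma)^{n-j}\le j!\,\gamma^{-j}(3\gamma)^n.$$

Distribute $\omega$ over the vertices and tree lines, and integrate from the leaves towards the fixed argument. By (A.2), the term of order $k$ has norm at most $(8\mathfrak c/\gamma^2)^{k-1}N_\rho(\mathcal W;3\gamma)^k$. Now sum over $k$. For the constant term, root the tree at the first copy and integrate all of its arguments. ∎

## References

[AR] A. Abdesselam, V. Rivasseau, *Trees, forests and jungles: a botanical garden for cluster expansions*, Lecture Notes in Physics **446**, Springer (1995).

[B] G. Benfatto, *On the ultraviolet problem for the 2D weakly interacting Fermi gas*, Ann. Henri Poincaré **10** (2009) 1–17.

[Ba] G. A. Baker, *Singularity structure of the perturbation series for the ground-state energy of a many-fermion system*, Rev. Mod. Phys. **43** (1971).

[BGM] D. Brydges, G. Guadagni, P. K. Mitter, *Finite range decomposition of Gaussian processes*, J. Stat. Phys. **115** (2004).

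[BGPS] G. Benfatto, G. Gallavotti, A. Procacci, B. Scoppola, *Beta function and Schwinger functions for a many fermions system in one dimension. Anomaly of the Fermi surface*, Commun. Math. Phys. **160** (1994).

[BK] D. Brydges, T. Kennedy, *Mayer expansions and the Hamilton–Jacobi equation*, J. Stat. Phys. **48** (1987).

[Da] E. B. Davies, *Explicit constants for Gaussian upper bounds on heat kernels*, Amer. J. Math. **109** (1987).

[DL] F. J. Dyson, A. Lenard, *Stability of matter I*, J. Math. Phys. **8** (1967).

[Dy] F. J. Dyson, *Divergence of perturbation theory in quantum electrodynamics*, Phys. Rev. **85** (1952).

[FKT] J. Feldman, H. Knörrer, E. Trubowitz, *Single Scale Analysis of Many Fermion Systems, Part 2: The First Scale*, arXiv:math-ph/0209041.

[G] J. Ginibre, *Reduced density matrices of quantum gases I*, J. Math. Phys. **6** (1965).

[KP] R. Kotecký, D. Preiss, *Cluster expansion for abstract polymer models*, Commun. Math. Phys. **103** (1986).

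[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer (1972).

[PS] W. Pedra, M. Salmhofer, *Determinant bounds and the Matsubara UV problem of many-fermion systems*, arXiv:0707.2810.

[S] M. Salmhofer, *Renormalization in condensed matter: fermionic systems – from mathematics to materials*, arXiv:1807.01766.

[So] A. D. Sokal, *An improvement of Watson's theorem on Borel summability*, J. Math. Phys. **21** (1980).

[SW] M. Salmhofer, C. Wieczerkowski, *Positivity and convergence in fermionic quantum field theory*, arXiv:math-ph/9909002.

[U] D. Ueltschi, *Cluster expansions and correlation functions*, Moscow Math. J. **4** (2004).

## Notation

| Symbol | Meaning | Reference |
|---|---|---|
| $\Omega_C,\ \tilde\Omega_C$ | renormalization group maps | (I.2) |
| $C_0$ | first scale covariance without cutoff | (I.3) |
| $\omega,\ \Vert C\Vert$ | decay weight, weighted $L^1$ norm | Definition II.1 |
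| $\vert\vert\vert v\vert\vert\vert$ | weighted sum of local $L^q$ norms | Definition II.1 |
| $\mathbb D_\rho,\ \mathcal A_\rho$ | half disc, algebra of Borel sums | Definition II.2 |
| $\Vert\cdot\Vert_\rho,\ \Vert\cdot\Vert_*,\ N_\rho$ | norms of kernels and Grassmann functions | Definition II.4 |
| $A,\ G$ | heat operator, retarded heat kernel | before Lemma II.5 |
| $P,\ R$ | finite range covariance, its smooth error | (III.1) |
| $\mathcal U_\ell,\ \kappa_\ell$ | interaction between two cubes, its size | Definition III.1 |
| $T,\ \mathcal N$ | kinetic energy, particle number | before Lemma III.2 |
| $S,\ S_L$ | smoothing kernels | §IV, §V |
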